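# Chung's law of the iterated logarithm for arbitrary Lévy processes and random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_t=\sup_{s\le t}|X_s|$, where $X$ is a Lévy process in $\mathbb R^d$. We give an integral test for the exact value of $\liminf M_t/b(t)$, at zero and at infinity, valid for every nondecreasing $b$. We characterise, in terms of the Lévy triplet, the processes for which some $b$ makes this lower limit equal to $1$. For every process of positive index we give such a $b$ explicitly, up to a constant factor bounded in terms of $d$. The explicit formula rests on a small-ball estimate that is uniform over all Lévy processes and loses no constant in the exponent. The limit theorems also hold for random walks.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with triplet $(\gamma,\Sigma,\Pi)$, and put
$$M_t=\sup_{s\le t}|X_s|,\qquad F(t,r)=\mathbb P(M_t\le r).$$
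Fix an endpoint $\omega\in\{0,\infty\}$. In the limit theorems we exclude only the cases where $M_t$ vanishes near $\omega$: the zero process and, for $\omega=0$, compound Poisson processes.

A *norming function* at $\omega$ is a positive nondecreasing $b$ such that
$$\liminf_{t\to\omega}M_t/b(t)=1\quad\text{a.s.}\tag{1.1}$$
The problem, posed in this form in [2], is to find the norming function of a general Lévy process.

### Previous results

The classical cases are due to Chung [4] and Jain and Pruitt [8] (finite variance), Taylor [16] (stable processes), and Fristedt and Pruitt [7] (subordinators). Dupuis [5] studied symmetric processes.

Wee [17] (see also [18]) obtained Chung-type bounds for real processes satisfying
$$\liminf_{t\to\omega}\ \mathbb P(X_t\ge0)\wedge\mathbb P(X_t\le0)>0.\tag{W}$$
Aurzada, Döring and Savov [2] replaced (W) at zero by analytic conditions limiting asymmetry or irregularity. They used the one-dimensional small-ball estimates of Aurzada and Dereich [1]. In general, the upper and lower bounds in [2, 17] involve two different functions, which need not be comparable.

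Maller [13] characterised (W) at zero in terms of the triplet, motivated by its unclear relation to the conditions of [2]. Knopova and Schilling [12] and Cho, Kim and Lee [3] treated Markov processes, under sector and positivity conditions and under assumptions on survival probabilities, respectively.

For random walks, Einmahl and Mason [6] proved a universal upper bound after centring. Kesten [9] characterised the existence of a norming sequence when a centring may be chosen. For nonnegative steps, Pruitt [15] characterised existence, and gave an integral test under Feller's compactness condition. Tests for related one-sided problems are in [11, 19].

To my knowledge, no integral test, existence criterion or norming function was known for the uncentred maximum of a general Lévy process or random walk, even for $d=1$. We obtain all three.

### Results

For $r>0$ put
$$\overline\Pi(r)=\Pi\{|x|>r\},\qquad V(r)=\operatorname{tr}\Sigma+\int_{|x|\le r}|x|^2\,\Pi(dx),$$
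$$\nu(r)=\gamma+\int x\,(1_{|x|\le r}-1_{|x|\le1})\,\Pi(dx),$$
$$g(r)=\frac{V(r)}{r^2}+\frac{|\nu(r)|}{r},\qquad h(r)=\overline\Pi(r)+g(r).$$
Thus $h$ is Pruitt's function [14]. We write $\int_\omega$ for an integral over a neighbourhood $(0,t_0]$ or $[t_0,\infty)$ of $\omega$.

**Theorem 1 (integral test).** *Let $b$ be positive and nondecreasing, and put*
$$I_b(c)=\int_\omega\Big(\frac1t+h(b(t))\Big)F(t,cb(t))\,dt .$$
*Then, with $\inf\emptyset=\infty$,*
$$\liminf_{t\to\omega}\frac{M_t}{b(t)}=\inf\{c>0:I_b(c)=\infty\}\quad\text{a.s.}$$

Next put
$$\eta_k=\sup\{g(r)/h(r):\ 2^k\le h(r)<2^{k+1}\},\qquad \sup\emptyset=0.$$
Here $k$ ranges over the integers $k\ge0$ if $\omega=0$, and $k\le0$ if $\omega=\infty$.

**Theorem 2 (existence).** *A norming function at $\omega$ exists if and only if*
$$\sum_k e^{-a/\eta_k}=\infty\quad\text{for every }a>0.\tag{1.2}$$
*Terms with $\eta_k=0$ are read as $0$.*

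To express the test through the triplet, define
$$\Lambda_r(\theta)=\gamma\cdot\theta+\tfrac12\theta\cdot\Sigma\theta-\frac{\operatorname{tr}\Sigma}{r^2}+\int\Big[e^{\theta\cdot x}\Big(1-\frac{|x|^2}{r^2}\Big)_+-1-\theta\cdot x\,1_{|x|\le1}\Big]\Pi(dx),$$
$$J(t,r)=\sup_{\theta\in\mathbb R^d}\{-t\Lambda_r(\theta)-r|\theta|\}\in[0,\infty].$$
The function $J$ is nondecreasing in $t$ and nonincreasing in $r$. It satisfies $J(\lambda t,r)\le\lambda J(t,r)$ for $0<\lambda<1$. If $X$ is symmetric, then $\Lambda_r$ is even and convex, so $J(t,r)=th(r)$.

**Theorem 3 (small balls).** *There is $C\ge1$, depending only on $d$, such that for every Lévy process in $\mathbb R^d$ and all $t,r>0$,*
$$C^{-1}e^{-J(t,r/C)}\le F(t,r)\le Ce^{-J(t,Cr)}.$$

No constant multiplies $J$ or $t$. Consequently, replacing $F$ by $e^{-J}$ in Theorem 1 determines the lower limit to within the factor $C$. In particular, this explicit test always decides whether the lower limit is zero, positive and finite, or infinite.

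Finally, for $t$ near $\omega$ put $L(t)=\log|\log t|+3\log\log|\log t|$ and
$$B(t)=\inf\{r>0:J(t,r)\le L(t)\},\qquad q(t)=\inf\{r>0:F(t,r)\ge e^{-L(t)}\}.$$
If $\omega=\infty$, replace $B$ and $q$ by their running suprema over $[t_0,t]$, with $t_0$ large. Define the index
$$\beta=\limsup_{r\to\omega}\frac{\log h(r)}{\log(1/r)}.$$

**Theorem 4 (Chung's law).** *Let $C$ be as in Theorem 3. The following hold almost surely as $t\to\omega$.*

1. *For every $X$, $\liminf M_t/B(t)\ge1/C$, and $\liminf M_t/B(at)\le C$ for every $a>1$.*
2. *If $\beta>0$, then $\liminf M_t/B(t)$ is a constant in $[1/C,C]$. So a multiple of $B$ is a norming function.*
3. *Suppose $\beta>0$, and either $X$ is symmetric, or $d=1$ and (W) holds. Then $\liminf M_t/q(t)=1$.*

At zero, $\beta>0$ unless $X$ is a driftless pure-jump process with $\int_{|x|\le1}|x|^a\Pi(dx)<\infty$ for all $a>0$. At infinity, $\beta>0$ whenever $\mathbb E|X_1|^a<\infty$ for some $a>0$. Part 2 needs neither (W) nor the conditions of [2].

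**Corollary 5 (random walks).** *Let $S$ be a nonzero random walk in $\mathbb R^d$, and let $X_t=S_{N_t}$, where $N$ is an independent Poisson process of rate one. For every positive nondecreasing $b$,*
$$\liminf_{n\to\infty}\frac{\max_{k\le n}|S_k|}{b(n)}=\liminf_{t\to\infty}\frac{M_t}{b(t)}\quad\text{a.s.}$$
*Hence Theorems 1, 2 and 4 hold for $S$, with all functions computed from $X$.*

### Two examples at zero

**The symmetric variance gamma process.** Here $\Pi(dx)=a|x|^{-1}e^{-\lambda|x|}dx$. In [2] its lower envelope is placed between two functions of the form $\exp(-\lambda_i\log|\log t|/t)$, with unspecified constants $\lambda_i$.

We have $h(r)=2a\log(1/r)+O(1)$ and $g(r)=O(1)$. So $\eta_k=O(2^{-k})$, and no norming function exists. In particular, passing from an iterated logarithm law for exit times to (1.1), as in [12], requires a growth condition on $h$.

For nondecreasing $b(t)=e^{-\varphi(t)/(2at)}\to0$ we have $J(t,cb(t))=\varphi(t)+O(t)$. The lower limit is therefore $0$ or $\infty$ according as $\int_0(1+\varphi)e^{-\varphi}\,dt/t$ diverges or converges.

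**The existence threshold.** Let $X$ be symmetric with $\Sigma=0$. Suppose that $\overline\Pi(e^{-u})=\exp\{u/(\log u)^s\}$ for large $u$, where $s>0$. Then $\eta_k\sim\frac12(\log k)^{-s}$, so a norming function exists exactly when $s<1$.

## 2. Basic estimates

Independence and stationarity of increments give
$$F(s+u,r+\rho)\ge F(s,r)F(u,\rho),\qquad F(s+u,r)\le F(s,r)F(u,2r).\tag{2.1}$$

Let $X^{(r)}$ be $X$ with its jumps of norm greater than $r$ removed. Then $X^{(r)}_t-t\nu(r)$ is a martingale with second moment $tV(r)$.

The next lemma is essentially Pruitt's [14]. We include a proof because uniformity of the constants matters.

**Lemma 6.** *Let $\kappa=1/700$. For every Lévy process, all $t>0$ and all $R\ge r>0$,*
$$h(R)\le2h(r),\qquad h(r)\le2(R/r)^2h(R),\tag{2.2}$$
$$1-F(t,r)\le4th(r),\tag{2.3}$$
$$F(t,r)\le3e^{-\kappa th(r)}.\tag{2.4}$$

*Proof.* The function $\overline\Pi(r)+V(r)/r^2$ is nonincreasing, and its product with $r^2$ is nondecreasing. Also $|\nu(R)-\nu(r)|\le\min\{R\overline\Pi(r),V(R)/r\}$. These facts give (2.2).

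Inequality (2.3) is trivial if $t|\nu(r)|>r/2$. Otherwise Doob's inequality gives $1-F(t,r)\le t\overline\Pi(r)+4tV(r)/r^2$.

For (2.4), let $\tau=\inf\{s:|X_s|>r\}$, $\sigma=\tau\wedge t$ and $Z=X^{(2r)}$. A jump larger than $2r$ forces an exit, so $\overline\Pi(2r)\mathbb E\sigma\le1$. We have $Z=X$ before $\tau$, and $|Z_\sigma|\le3r$. Optional stopping gives $|\nu(2r)|\mathbb E\sigma\le3r$ and
$$V(2r)\mathbb E\sigma=\mathbb E|Z_\sigma|^2-2\mathbb E\int_0^\sigma Z_s\cdot\nu(2r)\,ds\le15r^2.$$
Thus $h(2r)\mathbb E\sigma\le7$, and so $F(t,r)\le7/(th(2r))$. For $u=700/h(r)$, (2.2) now gives $F(u,2r)\le224/700<1/e$. By (2.1), $F(t,r)\le e^{-\lfloor t/u\rfloor}$. ∎

Under our standing assumptions, $h>0$ and $h(r)\to0$ as $r\to\infty$. If $\omega=0$, then also $h(r)\to\infty$ as $r\to0$. Otherwise (2.2) would make $h$ bounded, and $X$ would be compound Poisson.

## 3. Proof of Theorem 1

Extend $b$ to a positive nondecreasing function on $(0,\infty)$. Since $M$ is right-continuous, replacing $b(t)$ by $b(t+)$ changes neither the lower limit nor the integrals. So assume $b$ is right-continuous. Put
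$$h^*(r)=\sup_{R\ge r}h(R),\qquad w(t)=\frac1t+h^*(b(t)).$$
Then $h\le h^*\le2h$, and $w$ is nonincreasing.

Fix $\varepsilon\in(0,1]$, and let $\delta=\varepsilon^2/32$ and $b'=(1+\varepsilon)b$. By (2.2) and (2.3),
$$uw(t)\le\delta\quad\Longrightarrow\quad F(u,\varepsilon b(t))\ge3/4.\tag{3.1}$$
Define
$$A_n(b)=\{M_t\le b(t)\text{ for some }t\in[2^n,2^{n+1}]\}.$$
Sums over $n$ run over the dyadic blocks near $\omega$.

Step 1 uses a time grid in the spirit of Klass's test for partial maxima [10], and Step 3 is a last-exit argument. Step 2 removes the need for regularity: it inserts a short typical piece at the start of a path that stays in a small ball.

**Step 1.** *If $I_b(1+\varepsilon)<\infty$, then almost surely $M_t>b(t)$ for all $t$ near $\omega$.*

Partition $(0,\infty)$ by increasing points $t_j$, $j\in\mathbb Z$, with $\int_{t_j}^{t_{j+1}}w=\delta/2$. For $t\in[t_{j+1},t_{j+2}]$, monotonicity gives $(t-t_j)w(t)\le\delta$. By (2.1) and (3.1),
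$$\mathbb P\big(M_s\le b(s)\text{ for some }s\in[t_j,t_{j+1}]\big)\le F(t_j,b(t))\le\tfrac43F(t,b'(t)).$$
Integrate against $w(t)\,dt$ over $[t_{j+1},t_{j+2}]$, sum over $j$, and apply the Borel–Cantelli lemma.

**Step 2.** *There is $C_\varepsilon$ such that, for every $T=2^n$,*
$$\int_T^{2T}w(t)F(t,b(t))\,dt\le C_\varepsilon\,\mathbb P(A_n(b')).$$

Let $\sigma$ be the first $t\in[T,2T]$ with $M_t\le b'(t)$, and let $\sigma=\infty$ if there is none. By right-continuity the infimum is attained when finite. Choose $K\ge4$ with $3e^{-\kappa\delta K/32}\le1/4$.

Fix $t\in[T,2T]$, and put
$$u=\delta/w(t)\le T,\qquad H=\{s\in[T,t]:w(s)>Kw(t)\}.$$
For $s\in H$ we have $1/s\le2w(t)$. Hence $h^*(b(s))\ge Kw(t)/2$, and $h(2b(s))\ge Kw(t)/32$. By (2.4), $F(u,2b(s))\le1/4$.

The events $\{M_u\le2b(s)\}$ increase with $s$, so their union over $s\in H$ also has probability at most $1/4$. With (3.1), this shows that
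$$E=\{M_u\le\varepsilon b(t),\ \ M_u>2b(s)\text{ for all }s\in H\}$$
has probability at least $1/2$. It is independent of
$$E'=\Big\{\sup_{v\le t}|X_{u+v}-X_u|\le b(t)\Big\},$$
which has probability $F(t,b(t))$.

On $E\cap E'$ we have $M_t\le b'(t)$, so $\sigma\le t$. Moreover $M_u\le M_\sigma\le2b(\sigma)$, so $\sigma\notin H$. The strong Markov property gives
$$\tfrac12F(t,b(t))\le\mathbb E\big[F(t-\sigma,4b(t));\ \sigma\le t,\ w(\sigma)\le Kw(t)\big].$$
Now $h(4b(t))\ge(w(t)-1/t)/64$. On the indicated event, (2.4) therefore gives
$$w(t)F(t-\sigma,4b(t))\le9\,w(\sigma)\exp\Big(-\frac{\kappa(t-\sigma)w(\sigma)}{64K}\Big).$$
The integral of the right side over $t\ge\sigma$ is $576K/\kappa$. Since $\{\sigma<\infty\}=A_n(b')$, Step 2 follows.

**Step 3.** *If $\sum_n\mathbb P(A_n(b))=\infty$, then $\liminf_{t\to\omega}M_t/b(t)\le1$ almost surely.*

Suppose the conclusion fails. Then for some $\varepsilon\in(0,1]$, some $p>0$ and some neighbourhood $U$ of $\omega$, the event
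$$G=\{M_t>(1+\varepsilon)b(t)\text{ for all }t\in U\}$$
has probability at least $4p$. Write $M^s_t=\sup_{s\le v\le t}|X_v-X_s|$. We claim that there is an integer $k$ such that, for every $s\in U$,
$$\mathbb P\big(M^s_t>b(t)+b(s)\text{ for all }t\in U\text{ with }t\ge2^ks\big)\ge2p.\tag{3.2}$$

By (2.3), $sh(b(s))\ge p$. Let $R$ be the first of the radii $2^jb(s)$, $j\ge1$, with $sh(R)\le p/4$. Then $\mathbb P(M_s>R)\le p$, and (2.2) gives $sh(R)\ge p/32$. By (2.2) and (2.4), we can choose $k$, depending only on $p$ and $\varepsilon$, with
$$F((2^k-1)s,3R/\varepsilon)\le p.$$
With probability at least $2p$, then, $G$ holds, $M_s\le R$, and $M^s_{2^ks}>3R/\varepsilon$. On this event take $t\in U$ with $t\ge2^ks$.

- If $\varepsilon b(t)\ge2R$, then $M_t^s\ge M_t-M_s>b(t)+R\ge b(t)+b(s)$.
- If $\varepsilon b(t)<2R$, then $M_t^s>3R/\varepsilon\ge b(t)+b(s)$.

This proves (3.2).

Consider only blocks contained in $U$, and put
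$$D_n=A_n(b)\setminus\bigcup_{m>n+k}A_m(b).$$
Apply the strong Markov property at the first $t\in[2^n,2^{n+1}]$ with $M_t\le b(t)$. By (3.2), $\mathbb P(D_n)\ge2p\,\mathbb P(A_n(b))$. At most $k+1$ of the $D_n$ can occur together. Hence $\sum_n\mathbb P(A_n(b))\le(k+1)/(2p)$, a contradiction.

**Conclusion.** By (2.2), multiplying $b$ by a constant changes $w$ by a bounded factor. If $I_b(c)<\infty$, Step 1 shows that the lower limit is at least $c/(1+\varepsilon)$. If $I_b(c)=\infty$, Steps 2 and 3 show that it is at most $(1+\varepsilon)c$. Since $I_b$ is nondecreasing and $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

As in the problems solved by Pruitt [15] and Kesten [9], the only obstruction is a very slowly varying tail.

The Pruitt function of $X^{(r)}$ at a radius $R\ge r$ is $V(r)/R^2+|\nu(r)|/R$. This is at most $(r/R)g(r)$, with equality at $R=r$. The removed jumps are independent of $X^{(r)}$, and none occurs on $\{M_t\le r/2\}$. Lemma 6 therefore gives
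$$F(t,r/2)\le e^{-t\overline\Pi(r)}\min\{1,3e^{-\kappa tg(r)}\},\tag{4.1}$$
$$F(t,8ar)\ge\tfrac12e^{-t\overline\Pi(r)}\qquad\text{if }a\ge1\text{ and }tg(r)\le a.\tag{4.2}$$
We also have, for $r\le R$,
$$0\le\overline\Pi(r)-\overline\Pi(R)\le(R/r)^2g(R).\tag{4.3}$$

### Necessity

Suppose that $\sum_ke^{-a/\eta_k}<\infty$ for some $a$, which we may take at least $1$. Then $g(r)/h(r)\to0$ as $r\to\omega$. So $\overline\Pi\sim h$, and by (4.3) both functions are slowly varying at $\omega$.

Suppose that $b$ is a norming function. Then $b(t)\to\omega$, because $M_t\to\omega$. By Theorem 1, $I_b(1/2)<\infty$ and $I_b(2)=\infty$. We contradict this by showing that $I_b(2)<\infty$.

Put $A=4a$, $R=4b(t)$ and $r=b(t)/(16A)$. First consider the times $t$ at which both $tg(r)\le A$ and $tg(R)\le A$. By (4.1)–(4.3),
$$F(t,b(t)/2)\ge\tfrac12e^{-t\overline\Pi(r)}\ge\tfrac12e^{-A(64A)^2}F(t,2b(t)).$$
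These times contribute a finite amount to $I_b(2)$.

At any other time, $tg(r')>A$ for some $r'\in\{r,R\}$. Let $k$ satisfy $2^k\le h(r')<2^{k+1}$. Then $\eta_k>0$, and
$$t>A2^{-k-1}/\eta_k\ge2^{-k}.$$
For $t$ near $\omega$, slow variation gives $\overline\Pi(R)\ge2^{k-1}$ and $h(b(t))\le2^{k+2}$. By (4.1), these times contribute at most
$$\sum_k\int_{A2^{-k-1}/\eta_k}^\infty5\cdot2^ke^{-t2^{k-1}}\,dt=10\sum_ke^{-a/\eta_k}<\infty.$$
Thus $I_b(2)<\infty$, as required.

### Sufficiency

Assume (1.2), and fix an integer $m\ge1$. We first find many pairs $(t,\rho)$ at which doubling the radius multiplies $F$ by at least $2^m$.

Choose an integer $j\ge4$ so large that $a=2^{j-4}$ satisfies $e^{\kappa a}>6\cdot2^{mj}$. For each $k$ with $\eta_k>0$, choose $r_k$ such that
$$2^k\le h(r_k)<2^{k+1},\qquad g(r_k)/h(r_k)\ge\eta_k/2.$$
Put $t_k=a/g(r_k)$ and $e_k=\exp(-2^{k+1}t_k)$. Then $1\le2^{k+1}t_k\le4a/\eta_k$, so (1.2) gives $\sum_ke_k^2=\infty$.

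By (4.1) and (4.2),
$$F(t_k,r_k/2)<2^{-mj}F(t_k,2^{j-1}r_k).$$
Hence at least one of the radii $\rho=2^{i-1}r_k$, $0\le i<j$, satisfies $F(t_k,\rho)\le2^{-m}F(t_k,2\rho)$. Let $\rho_k$ be the largest such radius. Maximality and (4.2) give
$$F(t_k,\rho_k)\le2^{-m}F(t_k,2\rho_k),\qquad F(t_k,2\rho_k)\ge2^{-mj-1}e_k.\tag{4.4}$$

We now keep one time in each dyadic block. For each block $[2^n,2^{n+1})$ containing some $t_k$, let $k(n)$ be the least such index. It exists because $2^{k+1}t_k\ge1$. With $x=2^{n+k(n)+2}\ge1$,
$$\sum_{k:\,t_k\in[2^n,2^{n+1})}e_k^2\le\sum_{i\ge0}e^{-2^ix}\le2e^{-x}\le2e_{k(n)}.$$
Therefore $\sum_ne_{k(n)}=\infty$.

This divergence comes from blocks near $\omega$. If $\omega=0$, then $k\ge0$, and the blocks with $n\ge0$ contribute at most $\sum_{n\ge0}\exp(-2^{n+1})$. If $\omega=\infty$, then $k\le0$, and every $t_k\ge1/2$. Note also that $\rho_k\to\omega$ as $|k|\to\infty$.

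For $m=1,2,\dots$ in turn, (4.4) now lets us select finitely many pairs $(t,\rho)$ with
$$1\le\sum F(t,2\rho)\le2,\qquad\sum F(t,\rho)\le2^{1-m}.$$
We can take them as near to $(\omega,\omega)$ as we wish, with all selected times in distinct dyadic blocks. Together they form a sequence $(s_i,R_i)\to(\omega,\omega)$ satisfying
$$\sum_iF(s_i,R_i)<\infty,\qquad\sum_iF(s_i,2R_i)=\infty.$$

Put $b(t)=\sup\{R_i:s_i\le t\}$. By the Borel–Cantelli lemma and the monotonicity of $M$, almost surely $M_t\ge b(t)$ near $\omega$. Also $\sum_n\mathbb P(A_n(2b))=\infty$, so Step 3 gives $\liminf M_t/b(t)\le2$. By Theorem 1 the lower limit is a constant $c\in[1,2]$, and $cb$ is a norming function. ∎

## 5. Proof of Theorem 3

Like Aurzada and Dereich [1], we use an Esscher transform. We combine it with a quadratic-variation weight, which prevents any loss in the exponent. The lower bound also needs a confinement estimate that is uniform over all centred laws, however degenerate.

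**Lemma 7.** *Let $S$ be a random walk in $\mathbb R^d$ whose step $\xi$ satisfies $\mathbb E\xi=0$ and $|\xi|\le1$. With $m=4d+1$,*
$$\mathbb P\Big(\max_{k\le n}|S_k|\le m\Big)\ge2^{-mn}.$$

*Proof.* The case $\xi=0$ is trivial. Otherwise work in the linear span of the support of $\xi$. Let $D$ be the interior of the convex hull of that support, so that $0\in D$. Put
$$\psi(\theta)=\log\mathbb Ee^{\theta\cdot\xi},\qquad\psi^*(z)=\sup_\theta\{\theta\cdot z-\psi(\theta)\},\qquad f=e^{-m\psi^*}1_D.$$
Then $0\le f\le1=f(0)$, and $\psi^*=\infty$ outside $\overline D$. It suffices to prove
$$\mathbb Ef(z-\xi/m)\ge2^{-m}f(z),\qquad z\in D.\tag{5.1}$$
Indeed, iterating (5.1) shows that $-S_k/m\in D$ for all $k\le n$ with probability at least $2^{-mn}$.

Fix $z\in D$. Since $z$ is an interior point, the supremum defining $\psi^*(z)$ is attained at some $\theta$. Under the tilted law $d\mathbb P_\theta=e^{\theta\cdot\xi-\psi(\theta)}d\mathbb P$, the step has mean $z$.

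Consider the norm $\|\phi\|=\mathbb E_\theta|\phi\cdot(\xi-z)|$. Choose an Auerbach basis $(\phi_i)$, that is, unit vectors for this norm with maximal absolute determinant. Every coordinate of a vector $\phi$ in this basis has modulus at most $\|\phi\|$. By Markov's inequality, the set
$$G=\Big\{x:\sum_i|\phi_i\cdot(x-z)|\le2d\Big\}$$
satisfies $\mathbb P_\theta(\xi\in G)\ge1/2$.

Take $x\in G$ and put $y=z+(z-x)/(4d)$. For any $\phi$, the variable $Z=\phi\cdot(\xi-z)$ is centred under $\mathbb P_\theta$, so
$$\phi\cdot(y-z)\le\tfrac12\|\phi\|=\mathbb E_\theta Z_+\le\log(1+\mathbb E_\theta e^Z)\le\log2+\log\mathbb E_\theta e^Z.$$
The last two inequalities follow from Jensen's inequality. Since $\log\mathbb E_\theta e^Z=\psi(\theta+\phi)-\psi(\theta)-\phi\cdot z$, taking the supremum over $\phi$ gives
$$\psi^*(y)\le\theta\cdot y-\psi(\theta)+\log2.$$
In particular $y\in\overline D$, and so $z-x/m=(1-1/m)y\in D$. By convexity and $\psi^*(0)=0$,
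$$m\psi^*(z-x/m)\le(m-1)\psi^*(y)\le m\psi^*(z)-\theta\cdot x+\psi(\theta)+(m-1)\log2.$$
Therefore $\mathbb Ef(z-\xi/m)\ge2^{1-m}f(z)\,\mathbb P_\theta(\xi\in G)$, which proves (5.1). ∎

**Lemma 8.** *There are $K<\infty$ and $c_0\in(0,1)$, depending only on $d$, with the following property. If $Y$ is a centred Lévy process with jumps of norm at most $1$, and $v=\mathbb E|Y_1|^2$, then for all $t>0$,*
$$\mathbb P\Big(\sup_{s\le t}|Y_s|\le K\Big)\ge c_0e^{-tv/16}.$$

*Proof.* Assume $v>0$. Put $m=4d+1$, $T=32m/v$, $p=4^{-m-2}$ and $R=(32m/p)^{1/2}$. Let $\tau_0=0$ and
$$\tau_{i+1}=(\tau_i+T)\wedge\inf\{s>\tau_i:|Y_s-Y_{\tau_i}|>R\}.$$
The increments $Y_{\tau_{i+1}}-Y_{\tau_i}$ are i.i.d., centred by optional stopping, and bounded by $R+1$.

Call a step short if its duration is less than $T$. Steps are short independently, each with probability at most $Tv/R^2=p$ by Doob's inequality. Put $n=2\lceil t/T\rceil$. The probability that at least half of the first $n$ steps are short is at most
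$$2^np^{n/2}\le\tfrac12\,2^{-mn}.$$
By Lemma 7, with probability at least $\frac12 2^{-mn}$ we have both $\tau_n\ge t$ and $\sup_{s\le\tau_n}|Y_s|\le(m+1)(R+1)$. Finally, $mn\le2m+tv/16$. ∎

*Proof of Theorem 3.* Put
$$W^r_t=e^{-t\operatorname{tr}\Sigma/r^2}\prod_{s\le t}\big(1-|\Delta X_s|^2/r^2\big)_+.$$
The Lévy–Itô decomposition and the exponential formula for Poisson measures give
$$\mathbb E[e^{\theta\cdot X_t}W^r_t]=e^{t\Lambda_r(\theta)},\qquad\theta\in\mathbb C^d.$$
In particular, $J(t,r)$ for $X$ equals $J(t,1)$ for $X/r$. It therefore suffices to find $\delta,c>0$, depending only on $d$, such that
$$F(t,\delta)\le2e^{-J(t,1)},\qquad F(t,2K+1)\ge ce^{-J(t,1)}.\tag{5.2}$$

Write $\Lambda=\Lambda_1$ and $W=W_t^1$. For $\theta\in\mathbb R^d$, define
$$d\mathbb Q=e^{\theta\cdot X_t-t\Lambda(\theta)}W\,d\mathbb P.$$
This density factorises over disjoint time intervals. Under $\mathbb Q$, the process $X$ on $[0,t]$ is therefore Lévy, with log-Laplace exponent $\Lambda(\theta+\cdot)-\Lambda(\theta)$. It has Gaussian covariance $\Sigma$, Lévy measure $e^{\theta\cdot x}(1-|x|^2)_+\Pi(dx)$, and mean $\nabla\Lambda(\theta)$ per unit time. Let $V_{\mathbb Q}$ be its function $V$. For every event $E$ determined by time $t$,
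$$\mathbb P(E,\ W>0)=e^{t\Lambda(\theta)}\,\mathbb E_{\mathbb Q}[e^{-\theta\cdot X_t}W^{-1};E].\tag{5.3}$$

**Upper bound.** Let $\delta^2=\kappa/32$ and
$$Z=t\operatorname{tr}\Sigma+\sum_{s\le t}|\Delta X_s|^21_{|\Delta X_s|\le2\delta}.$$
On $\{M_t\le\delta\}$ we have $W\ge e^{-2Z}>0$ and $-\theta\cdot X_t\le|\theta|$. The exponential formula, and (2.4) at radius $2\delta$, give
$$\mathbb E_{\mathbb Q}e^{4Z}\le e^{8tV_{\mathbb Q}(2\delta)},\qquad\mathbb Q(M_t\le\delta)\le3e^{-8tV_{\mathbb Q}(2\delta)}.$$
By (5.3) and the Cauchy–Schwarz inequality, $F(t,\delta)\le\sqrt3\,e^{t\Lambda(\theta)+|\theta|}$. Taking the infimum over $\theta$ proves the first half of (5.2).

**Lower bound.** We may assume $J(t,1)<\infty$. Then $t\Lambda(\theta)+(K+1)|\theta|$ tends to infinity with $|\theta|$. Choose $\theta$ to minimise it. By the first-order condition, $a=t\nabla\Lambda(\theta)$ satisfies
$$|a|\le K+1,\qquad\theta\cdot a=-(K+1)|\theta|.$$

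Under $\mathbb Q$, the process $Y_s=X_s-sa/t$ is centred and has jumps of norm at most $1$. Put $v=V_{\mathbb Q}(1)$ and $E=\{\sup_{s\le t}|Y_s|\le K\}$. On $E$ we have $M_t\le2K+1$ and $-\theta\cdot X_t\ge|\theta|$. Also $W^{-1}\ge e^{[X]_t}$, where $[X]_t=t\operatorname{tr}\Sigma+\sum_{s\le t}|\Delta X_s|^2$. Hence (5.3) gives
$$F(t,2K+1)\ge e^{-J(t,1)}\,\mathbb E_{\mathbb Q}[e^{[X]_t};E].\tag{5.4}$$

Since $1-e^{-y}\ge5y/8$ on $[0,1]$, we have $\mathbb E_{\mathbb Q}e^{-[X]_t}\le e^{-5tv/8}$. Markov's inequality and Lemma 8 give, respectively,
$$\mathbb Q([X]_t\le tv/2)\le e^{-tv/8},\qquad\mathbb Q(E)\ge c_0e^{-tv/16}.$$
If $e^{-tv/16}\le c_0/2$, the expectation in (5.4) is at least $e^{tv/2}(c_0/2)e^{-tv/16}\ge c_0/2$. Otherwise it is at least $\mathbb Q(E)\ge c_0^2/2$. This proves (5.2). ∎

## 6. Proof of Theorem 4

We treat $B$ and $q$ together. Let $(\Phi,b,A)$ be either $(e^{-J},B,C)$ or $(F,q,1)$. In both cases
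$$A^{-1}\Phi(t,r/A)\le F(t,r)\le A\Phi(t,Ar).\tag{6.1}$$
Put
$$p(t)=e^{-L(t)}=\frac1{|\log t|\,(\log|\log t|)^3}.$$
Work near enough to $\omega$ that $p$ is monotone and $p\le1/(2A)$. By (6.1) and Lemma 6, $b$ is finite and positive there, and $b(t)\to\omega$. It is nondecreasing, by construction at infinity and because $p$ increases near zero.

**Lower bound.** Fix $c<1/A$. We claim that, near $\omega$,
$$F(t,cb(t))\le3Ap(t).\tag{6.2}$$
By the definition of $b$ and (6.1), $F(s,cb(t))\le Ap(s)$ for some $s\le t$ in our neighbourhood. At zero we can take $s=t$. At infinity, if $s\ge\sqrt t$, then $p(s)\le3p(t)$ for large $t$.

In the remaining case $s<\sqrt t$, we use $F(s,cb(t))\le1/2$. By (2.3), $sh(cb(t))\ge1/8$. Then (2.4) gives $F(t,cb(t))\le3e^{-\kappa\sqrt t/8}$, which proves (6.2).

By (2.2) and (2.4), $1+th(b(t))$ is at most a constant times $\log(3/F(t,cb(t)))$. The function $x\log(3/x)$ increases on $[0,1]$. Hence $I_b(c)$ is at most a constant times
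$$\int_\omega p(t)L(t)\,\frac{dt}t<\infty.$$
Theorem 1 gives $\liminf M_t/b(t)\ge1/A$.

**A gain from shortening time.** Fix $c>A$ and $\lambda\in(0,1)$. We claim that, for some $\alpha\in(0,1)$ and all $t$ near $\omega$,
$$F(\lambda t,cb(t))\ge|\log t|^{-\alpha}.\tag{6.3}$$
For $b=B$, the inequality $J(\lambda t,r)\le\lambda J(t,r)$ shows that the left side is at least $A^{-1}p(t)^\lambda$. This suffices.

For $b=q$, assume the hypotheses of part 3. We first show that there are $c_1,c_2>0$ with
$$F(t,r)\ge c_1e^{-c_2th(r)}\quad\text{for all }t>0\text{ and all }r\text{ near }\omega.\tag{6.4}$$
For symmetric $X$ this follows from Theorem 3 and (2.2).

Under (W) we use the standard steering argument. Let $p_0>0$ be a lower bound near $\omega$ for both probabilities in (W). Put $u=p_0/(8h(r/2))$, which tends to $\omega$ with $r$. Each of the events $\{M_u\le r/2,\ \pm X_u\ge0\}$ has probability at least $p_0/2$. On each successive interval of length $u$, choose the sign that points towards the origin. This gives $F(t,r)\ge(p_0/2)^{1+t/u}$, and (6.4) follows.

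Now (6.2) and (6.4) imply $th(b(t))\ge c_3L(t)$ for some $c_3>0$. By (2.1), (2.2) and (2.4), there is $c_4\in(0,1)$ with
$$p(t)\le F(t,cb(t))\le3F(\lambda t,cb(t))\,e^{-c_4L(t)}.$$
This proves (6.3) for $q$.

Since $\int_\omega|\log t|^{-\alpha}dt/t=\infty$, (6.3) and Theorem 1 give $\liminf M_t/b(t/\lambda)\le A$. Part 1 is proved.

**Removing the time change when $\beta>0$.** Fix $a\in(0,\beta)$.

At zero, $h(r)\ge r^{-a}$ along a sequence $r\to0$. With $t=r^{a/2}$ we get $\Phi(t,r/A)\le3Ae^{-\kappa/t}<p(t)$, so $b(t)\ge r/A$.

At infinity, $h(r)\le r^{-a}$ along a sequence $r\to\infty$. With $t=r^a/8$ we get $\Phi(s,Ar)\ge1/(2A)$ for all $s\le t$, so $b(t)\le Ar$.

In both cases there is $D<\infty$ such that
$$|\log b(t)|\le D|\log t|\quad\text{along a sequence }t\to\omega.\tag{6.5}$$

Fix $\varepsilon>0$ and $c>A$. Choose $\lambda<1$ with $2D\log(1/\lambda)<\frac12\log(1+\varepsilon)$, and put $t_j=\lambda^{-j}$ for $j\in\mathbb Z$. Consider the points $t_j$ with $|j|\le n$ in a neighbourhood where (6.3) holds. By (6.5) and monotonicity, for infinitely many $n$ the total increase of $\log b$ across these points is at most $Dn\log(1/\lambda)+O(1)$.

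For large such $n$, at least $n/3$ of these indices therefore satisfy $b(t_{j+2})\le(1+\varepsilon)b(t_j)$. For each such index and every $s\in[t_j,t_{j+1}]$, (6.3) gives
$$F(s,(1+\varepsilon)cb(s))\ge F(s,cb(s/\lambda))\ge c_5n^{-\alpha},$$
where $c_5>0$ does not depend on $n$. Each of these intervals has $ds/s$-measure $\log(1/\lambda)$. Thus $I_b((1+\varepsilon)c)$ exceeds a fixed positive multiple of $n^{1-\alpha}$ for infinitely many $n$, and so it is infinite.

By Theorem 1, $\liminf M_t/b(t)$ is a constant not exceeding $A$. Together with the lower bound, this proves parts 2 and 3. ∎

## 7. Proof of Corollary 5

Put $t^\pm=t\pm t^{2/3}$. Almost surely $N_{t^-}\le\lfloor t\rfloor\le\lceil t\rceil\le N_{t^+}$ for all large $t$. Both lower limits in the corollary therefore lie between
$$c^-=\liminf_{t\to\infty}M_{t^-}/b(t)\qquad\text{and}\qquad c^+=\liminf_{t\to\infty}M_{t^+}/b(t).$$
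By Theorem 1 and a change of variables, $c^\pm=\inf\{c:I^\pm(c)=\infty\}$, where
$$I^\pm(c)=\int^\infty\Big(\frac1t+h(b(t))\Big)F(t^\pm,cb(t))\,dt.$$

The function $h(b(t))$ is bounded for large $t$. By (2.2) and (2.4), the times with $h(b(t))\ge t^{-3/4}$ contribute a finite amount to $I^\pm(c)$. At all other large times, (2.1)–(2.3) give, for fixed $\varepsilon>0$,
$$F(t^+,(c+\varepsilon)b(t))\ge F(t^-,cb(t))\,F(2t^{2/3},\varepsilon b(t))\ge\tfrac12F(t^-,cb(t)).$$
Hence $I^-(c)=\infty$ implies $I^+(c+\varepsilon)=\infty$. So $c^+=c^-$. ∎
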